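# A short proof of the instability of double exponential mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchetka proved that neither double exponential mixing nor its sharp exponent is stable under real-analytic area-preserving perturbations of a hyperbolic toral automorphism. We give a short proof of the full theorem, for the same maps. The double exponential rates, their sharpness and their loss all follow from one three-term inequality for integer sequences. Hyperbolicity, the entropy inequalities and the failure of $C^1$-conjugacy all follow from one scalar Riccati equation. The proof applies to a family of maps indexed by all finite Blaschke products of degree at least two that vanish at the origin.

## 1. Statement and background

Let $\mathbb T^2=\{(z,w)\in\mathbb C^2:|z|=|w|=1\}$, with normalized Lebesgue measure $\mu$. For $p\in\mathbb Z^2$ put $e_p=z^{p_1}w^{p_2}$ and $|p|=|p_1|+|p_2|$. For a $\mu$-preserving map $T$ and $0<\theta<1$, define

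$$
\|f\|_\theta^2=\sum_p|\hat f(p)|^2\theta^{-2|p|},\qquad
\mathcal C_{f,g}(n)=\Big|\int (f\circ T^n)\,\bar g\,d\mu-\int f\,d\mu\int\bar g\,d\mu\Big|,
$$

$$
N_\theta(n)=\sup\{\mathcal C_{f,g}(n):\|f\|_\theta,\|g\|_\theta\le1\}.
$$

Following [1], $T$ is *mixing at a double exponential rate with exponent* $\gamma>0$ if there are $\theta\in(0,1)$ and $C,\beta>0$ such that $N_\theta(n)\le C\exp(-\beta e^{\gamma n})$ for all $n\ge0$. The exponent is *sharp* if no larger one works.

For $\lambda\in(-1,1)$ let $B_\lambda(z)=(z-\lambda)/(1-\lambda z)$, and define

$$
\begin{aligned}
T^{(0)}(z,w)&=(z^5w^2,\ z^2w),\\
T^{(1)}_\lambda(z,w)&=(z^3B_\lambda(z)^2w^2,\ zB_\lambda(z)w),\\
T^{(2)}_\lambda(z,w)&=(zB_\lambda(z)^4w^2,\ B_\lambda(z)^2w).
\end{aligned}
$$

Put $\Lambda_0=3+2\sqrt2$, the expanding eigenvalue of $T^{(0)}$, and $\Lambda_1=2+\sqrt3$.

**Theorem 1** (Shchetka [1, Theorems 1.1 and 4.1]). *These maps are area-preserving real-analytic Anosov diffeomorphisms, and the following hold for $i=1,2$.*

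1. *As $\lambda\to0$, $T^{(i)}_\lambda\to T^{(0)}$ in the real-analytic topology. Each $T^{(i)}_\lambda$ is topologically conjugate to $T^{(0)}$. For $\lambda\ne0$ it is not $C^1$-conjugate to $T^{(0)}$.*

2. *$T^{(0)}$ is mixing at a double exponential rate with sharp exponent $\frac12\log\Lambda_0$. For $\lambda\neq0$, so is $T^{(1)}_\lambda$, with sharp exponent $\frac12\log\Lambda_1$. For $\lambda\ne0$, $T^{(2)}_\lambda$ is exponentially mixing but is not mixing at any double exponential rate.*

3. *For all $\lambda$, $h_{\rm top}(T^{(i)}_\lambda)=h_{\rm top}(T^{(0)})=h_\mu(T^{(0)})=\log\Lambda_0$. For $\lambda\ne0$,*
$$
\log\Lambda_1<h_\mu(T^{(1)}_\lambda)<\log\Lambda_0,\qquad 0<h_\mu(T^{(2)}_\lambda)<\log\Lambda_0 .
$$
*Moreover, $h_\mu(T^{(i)}_\lambda)\to\log\Lambda_0$ as $\lambda\to0$.*

### Previous work

For linear maps, Lind [4] derived mixing rates from the escape of Fourier frequencies, and Brini and Siboni [5] obtained double exponential bounds. Slipantschuk, Bandtlow and Just [3] computed the resonances of a large class of rational Anosov maps, including nonlinear maps with no nontrivial resonances. Shchetka [2] proved the circle analogue of Theorem 1, where the exponent is determined by the local degree at the fixed point in the disc.

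To my knowledge, the only previous proof of Theorem 1 is that of [1]. It treats the three mixing statements separately.

- The linear upper bound uses Katznelson's Diophantine estimate.
- The nonlinear upper bound uses two frequency cones, and holomorphic extensions to the bidisc of the map and of a reflected inverse.
- Both upper bounds pass through a Hilbert–Schmidt estimate into a space of hyperfunctions.
- Sharpness uses two lacunary constructions, and $T^{(2)}_\lambda$ has its own computation.

On the geometric side, [1] uses results on dominated splittings, the Franks–Manning theorem, a computation at fixed points, and the entropy rigidity theorem for Anosov diffeomorphisms of $\mathbb T^2$.

### What is new

The contribution of this note is a proof that needs none of those ingredients and treats the three maps together. Let

$$
\psi(z)=\omega\,z^m\prod_{j=1}^{d-m}\frac{z-a_j}{1-\bar a_jz},\qquad |\omega|=1,\quad 0<|a_j|<1,\quad 1\le m\le d,\quad d\ge2,
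$$

and define

$$
T_\psi(z,w)=\big(z^{-1}\psi(z)^2w^2,\ z^{-1}\psi(z)\,w\big).
$$

The maps of Theorem 1 correspond to $\psi=z^3$, $z^2B_\lambda$ and $zB_\lambda^2$. For $t\ge1$ put

$$
\Lambda(t)=t+\sqrt{t^2-1},\qquad\text{so that}\qquad \Lambda(t)+\Lambda(t)^{-1}=2t.
$$

The linear map $L=T_{z^d}$ has matrix $\left(\begin{smallmatrix}2d-1&2\\ d-1&1\end{smallmatrix}\right)$ and expanding eigenvalue $\Lambda(d)$.

**Theorem 2.** *Let $T=T_\psi$ and $P_*=\min_{|z|=1}|\psi'(z)|$.*

(a) *If $m\ge2$, then for every $\theta\in(0,1)$ there are $C,\beta,\beta'>0$ such that, for all $n\ge0$,*
$$
\exp\big(-\beta'\Lambda(m)^{n/2}\big)\le N_\theta(n)\le C\exp\big(-\beta\Lambda(m)^{n/2}\big).
$$

(b) *If $m=1$, then $\mathcal C_{w^2,w^2}(n)=|\psi'(0)|^{2n}$.*

(c) *$T$ is an area-preserving real-analytic Anosov diffeomorphism. It is topologically conjugate to $L$ and exponentially mixing on Hölder observables, and $h_{\rm top}(T)=\log\Lambda(d)$.*

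(d) *$\log\Lambda(m)\le\log\Lambda(P_*)\le h_\mu(T)\le\log\Lambda(d)$. If $m<d$, the first and last inequalities are strict, and $T$ is not $C^1$-conjugate to $L$.*

Several ideas are borrowed. From [1, 4] we keep the plan of showing that low-frequency matrix coefficients vanish. From [1] we also keep the idea of testing sharpness on frequencies that are smallest at the middle time. Sums over Fourier paths were used for the standard map by Rechester, Rosenbluth and White [6]. Integrating a Riccati equation goes back to E. Hopf. It was used to bound the entropy of geodesic flows by Manning [7] and Freire and Mañé [8], and in discrete time by Bialy [9].

### Classical results used

Parts (a) and (b) use only Fourier series. For (c) and (d) we use Birkhoff's theorem, the standard value $h_{\rm top}(L)=\log\Lambda(d)$, and three textbook facts.

- **Structural stability** [10, §18.2]. Every diffeomorphism sufficiently $C^1$-close to an Anosov diffeomorphism is topologically conjugate to it.
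- **Pesin's formula** [11]. A $\mu$-preserving $C^2$ diffeomorphism $T$ of $\mathbb T^2$ satisfies $h_\mu(T)=\int\chi\,d\mu$, where $\chi=\lim\frac1n\log\|DT^n\|$.
- **Sinai–Ruelle–Bowen theorem** [12]. A topologically mixing, $\mu$-preserving $C^2$ Anosov diffeomorphism is exponentially mixing on Hölder observables.

The last two are used for the same purposes in [1]. The first takes the place of the Franks–Manning theorem.

## 2. Mixing rates: proof of (a) and (b)

The map $T$ is the shear $(z,w)\mapsto(z,z^{-1}\psi(z)w)$ followed by the shear $(z,w)\mapsto(zw^2,w)$. So it is a real-analytic diffeomorphism preserving $\mu$, and $Uf=f\circ T$ is unitary on $L^2(\mu)$.

### Paths

For integers $j\equiv k\pmod 2$ put $E_{j,k}=z^{(k-j)/2}w^j$. This is a relabelling of the characters, with $e_p=E_{p_2,\,2p_1+p_2}$. Substituting $T$ and expanding the power $\psi(z)^k$ in its Fourier series gives

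$$
UE_{j,k}=z^{-(j+k)/2}\psi(z)^kw^k=\sum_{l\equiv k\ (\mathrm{mod}\ 2)}\widehat{\psi^k}\Big(\frac{j+l}2\Big)\,E_{k,l}. \tag{1}
$$

Fix $n\ge0$. A *path from $p$ to $q$* is a sequence $k_0,\dots,k_{n+1}$ of integers of the same parity, with $E_{k_0,k_1}=e_p$ and $E_{k_n,k_{n+1}}=e_q$, whose *weight*

$$
\prod_{s=1}^n\widehat{\psi^{k_s}}\Big(\frac{k_{s-1}+k_{s+1}}2\Big)
$$

is nonzero. Applying (1) $n$ times expresses $\langle U^ne_p,e_q\rangle$ as the iterated sum of the weights of all paths from $p$ to $q$. We use this only when there is at most one such path.

Write $\psi(z)=cz^m+O(z^{m+1})$, where $0<|c|\le1$. For $k>0$, the Fourier series of $\psi^k$ is its Taylor series, which begins with $c^kz^{mk}$. On the circle, $\psi^{-k}=\overline{\psi^k}$ and $\psi^0=1$. Hence every path satisfies, for $1\le s\le n$,

$$
k_{s-1}+k_{s+1}\ \begin{cases}\ \ge 2mk_s&\text{if }k_s>0,\\ \ =0&\text{if }k_s=0,\\ \ \le 2mk_s&\text{if }k_s<0.\end{cases} \tag{2}
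$$

In the rest of this section, $\Lambda=\Lambda(m)$ and $\nu=\lfloor n/2\rfloor$. The sequences $\Lambda^{\pm s}$ solve the corresponding equation $u_{s-1}+u_{s+1}=2mu_s$.

### The upper bound

Let $m\ge2$, and consider a path from $p\ne0$ to $q$. By (2), the sequence

$$
v_s=|k_s|-|k_0|\Lambda^{-s}-|k_{n+1}|\Lambda^{s-n-1}
$$

satisfies $2mv_s\le v_{s-1}+v_{s+1}$ for $1\le s\le n$. Also $v_0,v_{n+1}\le0$. A positive maximum $M$ would be attained at an interior index and give $2mM\le2M$, which is impossible. So $v_s\le0$ for all $s$.

The integers $k_\nu$ and $k_{\nu+1}$ cannot both vanish, since the middle case of (2) would then force $k_0=k_1=0$, that is, $p=0$. Applying $v_s\le0$ to a nonzero one gives

$$
1\le(|k_0|+|k_{n+1}|)\Lambda^{-\nu}\le2(|p|+|q|)\Lambda^{-\nu}.
$$

Therefore $\langle U^ne_p,e_q\rangle=0$ whenever $p\neq0$ and $|p|+|q|<R:=\Lambda^\nu/2$.

All matrix coefficients of $U^n$ have modulus at most one. If $\|f\|_\theta,\|g\|_\theta\le1$, then $|\hat f(p)|\le\theta^{|p|}$ and $|\hat g(q)|\le\theta^{|q|}$. Thus

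$$
\mathcal C_{f,g}(n)=\Big|\sum_{p\ne0}\sum_q\hat f(p)\overline{\hat g(q)}\langle U^ne_p,e_q\rangle\Big|
\le\sum_{|p|+|q|\ge R}\theta^{|p|+|q|}
\le\theta^{R/2}\sum_{p,q}\theta^{(|p|+|q|)/2}.
$$

The last sum is finite and $R\ge\frac12\Lambda^{(n-1)/2}$. This proves the upper bound in (a).

### The lower bounds

Now let $m\ge1$. We take the case of equality in (2):

$$
\ell_s=\Lambda^{s-\nu}+\Lambda^{\nu-s}.
$$

These positive numbers are even integers, because $\ell_\nu=2$, $\ell_{\nu+1}=2m$ and $\ell_{s-1}+\ell_{s+1}=2m\ell_s$. So $\ell_0,\dots,\ell_{n+1}$ is a path of weight $c^{\ell_1+\dots+\ell_n}$ between two nonzero frequencies $p$ and $q$.

It is the only path from $p$ to $q$. Indeed, let $(k_s)$ be any such path and put $\delta_s=k_s-\ell_s$, so that $\delta_0=\delta_1=\delta_{n+1}=0$. If $1\le s\le n$ and $0\le\delta_{s-1}\le\delta_s$, then $k_s>0$, and (2) gives

$$
\delta_{s+1}\ge2m\delta_s-\delta_{s-1}\ge\delta_s.
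$$

By induction $(\delta_s)$ is nondecreasing, so it vanishes identically. Consequently

$$
\mathcal C_{e_p,e_q}(n)=|c|^{\ell_1+\dots+\ell_n}. \tag{3}
$$

If $m=1$, then $\Lambda=1$, every $\ell_s$ equals $2$, and $e_p=e_q=w^2$. In this case (3) is (b).

If $m\ge2$, then $|p|$, $|q|$ and $\ell_1+\dots+\ell_n$ are all $O(\Lambda^{n/2})$. Since $\|e_p\|_\theta=\theta^{-|p|}$, equation (3) gives

$$
N_\theta(n)\ge\theta^{|p|+|q|}\,|c|^{\ell_1+\dots+\ell_n}\ge\exp(-\beta'\Lambda^{n/2})
$$

with $\beta'$ independent of $n$. This completes the proof of (a). ∎

## 3. Hyperbolicity and entropy: proof of (c) and (d)

Write $z=e^{\mathrm ix}$, $w=e^{\mathrm iy}$ and $\psi(e^{\mathrm ix})=e^{\mathrm i\Psi(x)}$. Logarithmic differentiation gives

$$
P:=\Psi'(x)=m+\sum_{j=1}^{d-m}\frac{1-|a_j|^2}{|z-a_j|^2}=|\psi'(z)|.
$$

We regard $P$ as a function on $\mathbb T^2$. Each Poisson kernel in the sum is positive and has mean one. So $\int P\,d\mu=d$ and $P_*\ge m$, with $P_*>m$ if $m<d$. Since $d\geq 2$, we have $P_*>1$ in all cases. Put $\kappa=\Lambda(P_*)>1$.

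In angular coordinates,

$$
T(x,y)=\big(2\Psi(x)-x+2y,\ \Psi(x)-x+y\big).
$$

Represent a tangent vector $(\dot x,\dot y)$ by the pair $(\dot x,\ \dot x-2\dot y)$. In this constant frame,

$$
DT=\begin{pmatrix}2P&-1\\1&0\end{pmatrix}.
$$

**Proof of (c).** Consider the complete metric space of continuous functions $\mathbb T^2\to[\kappa,\infty)$, with the uniform metric. Since $2P_*-1/\kappa=\kappa$, the two operators

$$
r\mapsto(2P-1/r)\circ T^{-1},\qquad \sigma\mapsto2P-1/(\sigma\circ T)
$$

map this space into itself. Both have Lipschitz constant at most $\kappa^{-2}<1$. Their fixed points $r,\sigma\ge\kappa$ solve the forward and backward forms of the Riccati equation:

$$
r\circ T+\frac1r=2P=\sigma+\frac1{\sigma\circ T}. \tag{4}
$$

Equivalently,

$$
DT\binom r1=r\binom{r\circ T}1,\qquad DT\binom1\sigma=\frac1{\sigma\circ T}\binom1{\sigma\circ T}. \tag{5}
$$

These two continuous vector fields are everywhere independent, since $r\sigma>1$. By (5), they span invariant line fields, the first uniformly expanded and the second uniformly contracted. Hence $T$ is Anosov.

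Moving each $a_j$ radially to $0$, and $\omega$ along the circle to $1$, joins $T$ to $L$ by a $C^1$-continuous path of maps of the same form. All of them are Anosov. By structural stability, the topological conjugacy class is locally constant along the path, so $T$ is conjugate to $L$. In particular, $h_{\rm top}(T)=\log\Lambda(d)$ and $T$ is topologically mixing. The Sinai–Ruelle–Bowen theorem then gives exponential mixing. ∎

**Proof of (d).** By (5), Birkhoff's theorem and Pesin's formula,

$$
h_\mu(T)=\int\log r\,d\mu\ \ge\ \log\Lambda(P_*)\ \ge\ \log\Lambda(m).
$$

The last inequality is strict if $m<d$. Jensen's inequality, the invariance of $\mu$, and (4) give

$$
\cosh h_\mu(T)\le\int\cosh(\log r)\,d\mu=\frac12\int\Big(r\circ T+\frac1r\Big)d\mu=\int P\,d\mu=d.
$$

This says that $h_\mu(T)\le\log\Lambda(d)$.

Suppose equality holds. By strict convexity of $\cosh$, the continuous function $r$ is constant. By (4), $P$ is then constant, hence equal to $d$. So $\psi$ is a constant multiple of $z^d$, and $m=d$.

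Finally, if $T$ is $C^1$-conjugate to $L$, the chain rule gives $\chi\equiv\log\Lambda(d)$. Then $h_\mu(T)=\log\Lambda(d)$, which we have just shown forces $m=d$. ∎

## 4. Proof of Theorem 1

We have $T^{(i)}_0=T^{(0)}$. For $\lambda\neq0$, apply Theorem 2 with $d=3$ and the following data.

| map | $\psi$ | $m$ | $\Lambda(m)$ |
|---|---|---|---|
| $T^{(0)}$ | $z^3$ | $3$ | $\Lambda_0$ |
| $T^{(1)}_\lambda$ | $z^2B_\lambda$ | $2$ | $\Lambda_1$ |
| $T^{(2)}_\lambda$ | $zB_\lambda^2$ | $1$ | $1$ |

Part (a) gives the exponents $\frac12\log\Lambda_0$ and $\frac12\log\Lambda_1$. They are sharp because the lower bound in (a) holds for every $\theta$. For $T^{(2)}_\lambda$, part (b) gives $\mathcal C_{w^2,w^2}(n)=\lambda^{4n}$, which rules out every double exponential rate.

Parts (c) and (d) give the Anosov property, exponential mixing, both conjugacy statements, and all the entropy identities and inequalities.

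Only the two limits as $\lambda\to0$ remain. We have $B_\lambda(z)\to z$ uniformly on $|z|\le2$. Therefore the holomorphic extensions of $T^{(i)}_\lambda$ converge to $T^{(0)}$ uniformly on the fixed complex neighbourhood $\{|z|,|w|<2\}$ of $\mathbb T^2$. This is convergence in the real-analytic topology. It also follows that $|\psi'|\to3$ uniformly on the circle. So $P_*\to3$, and (d) gives $h_\mu(T^{(i)}_\lambda)\to\log\Lambda_0$. ∎

**Remark.** In [1], sharpness is witnessed by a fixed pair of observables. This also follows from (a). Since $\exp(2\beta'\Lambda(m)^{n/2})N_\theta(n)\to\infty$, the uniform boundedness principle for sesquilinear forms gives $f,g$ of finite $\theta$-norm such that $\mathcal C_{f,g}(n)\ge\exp(-2\beta'\Lambda(m)^{n/2})$ for infinitely many $n$.
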